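\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dm}{\mathbb D_m}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\BV}{\mathfrak B}
\newcommand{\oV}{\overline V}
\newcommand{\fL}{\mathsf L}
\newcommand{\fM}{\mathsf M}
\newcommand{\ot}{\otimes}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Ir}{I_\lambda^{\mathbf r}}
\newcommand{\Ip}{I_\lambda^{\mathbf p}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Res}{\operatorname{Res}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Small quantum groups at dihedral groups]{Characters of small quantum groups at dihedral groups\\ via the double braiding}
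\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} 16T20, 17B37, 17B10.}

\begin{abstract}
Garc\'ia and Vay determined the graded characters of the simple modules over the small quantum groups attached to the dihedral groups $\mathbb D_{4t}$, $t\geq3$. We give a short proof of their theorem. It rests on one observation, valid over any finite group when the braiding of $V$ is minus the flip: for a simple module $\fL$, the action $V\ot\fL\to\fL$ kills every tensor fixed by the double braiding. Over a dihedral group the double braiding is either diagonal or an involution, and these two alternatives give the two parts of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the simple modules of the Drinfeld doubles $\D(V)=\D(\BV(V)\#\ku\dm)$. Here $\dm$ is the dihedral group of order $2m$, where $m\geq12$ is a multiple of $4$, and $\BV(V)$ is a finite-dimensional Nichols algebra over it. By the classification of Fantino and Garc\'ia \cite{FG}, $V$ is a sum of two-dimensional Yetter--Drinfeld modules and $\BV(V)$ is its exterior algebra.

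Doubles of this kind generalize Lusztig's small quantum groups \cite{L}, with the torus replaced by the Drinfeld double $\D(G)$ of a finite group. Their simple modules are indexed by highest-weights, which are the simple $\D(G)$-modules \cite{HN,BT,PV}. The problem is then to find the characters, that is, the graded restrictions to $\D(G)$. Among non-abelian groups, this was done by Pogorelsky and Vay for the Fomin--Kirillov algebra over $\mathbb S_3$ \cite{PV}, by Garc\'ia and Vay for $\dm$ \cite[Theorem 5.2]{GV}, and by Ferreira and Garc\'ia Iglesias for the tetrahedron Nichols algebra \cite{FGI}.

The only proof of the dihedral result that we know is the original one, which adds the summands of $V$ one at a time. It uses a recursion between different triangular decompositions, a description of the socles of Verma modules, a theorem on tensoring with rigid modules, a simplicity criterion involving volume elements, and some fusion rules of $\D(\dm)$. Several of these results hold over any finite-dimensional Hopf algebra and are of independent interest.

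We prove the same result, Theorem \ref{thm:main} below, without any of these tools. We take as known the defining relations of the double and the highest-weight classification, and we work inside the simple module $\fL$ with all of $V$ at once. The anticommutator of raising and lowering operators is given by $1-\sigma$, where $\sigma$ is the double braiding of $V\ot\fL$. Fixed vectors of $\sigma$ give relations in $\fL$ (Lemma \ref{le:relations}), and a Fock space argument shows that there are no others (Lemma \ref{le:free}). For weights supported on rotations, $\sigma$ is diagonal. For weights supported on reflections, $\sigma^2=1$, and this forces the twist of $\D(\dm)$ to be a scalar on $\fL$, which identifies the weights of $\fL$.

The argument covers without change the summands of $V$ supported on the central rotation, a case that is not written out in \cite{GV}. It also shows that the correction term attached to these summands in \cite{GV} must be read modulo $2$, and then vanishes; see Remark \ref{rem:index}.

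The ingredients have precedents. The operator $1-\sigma$ is the degree-one case of the Shapovalov map, studied for Nichols algebras by Heckenberger and Yamane \cite{HY} and by Wolf \cite{W}. Lemma \ref{le:free} is the classical argument for spinor modules, cf.\ \cite{C}. The alternative between rigid and projective modules already appears for $G=\Z_2$, where Gelaki and Sebbag also work with the double braiding \cite[\S3]{GS}. From \cite{GV} we take the statement, most of the notation, and the idea of recognizing a weight supported on reflections by two eigenvalues. For $V$ simple, our relation \eqref{eq:reflection} on the highest-weight is the vanishing of the singular vector found in \cite[Lemma 5.5]{GV}.

Section \ref{sec:prelim} fixes conventions. Section \ref{sec:general} states the quoted results and proves the two lemmas, for an arbitrary finite group. Section \ref{sec:dihedral} lists the weights and the Nichols algebras over $\dm$. The theorem is stated and proved in Section \ref{sec:characters}.

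\section{Preliminaries}\label{sec:prelim}

The field $\ku$ is algebraically closed of characteristic zero, and all modules are finite-dimensional. The components of a $\Z$-graded space $N$ are written $N_j$, and $\lambda[-j]$ denotes a module $\lambda$ placed in degree $-j$.

Let $G$ be a finite group. Its Drinfeld double $\D(G)$ is a semisimple Hopf algebra generated by $G$ and by orthogonal idempotents $\delta_g$, $g\in G$. A $\D(G)$-module is the same as a Yetter--Drinfeld module: a $G$-module $N=\bigoplus_{g\in G}N^g$, where $N^g=\delta_gN$, such that $hN^g=N^{hgh^{-1}}$. Its \emph{support} is the set of $g$ with $N^g\neq0$. The simple $\D(G)$-modules are called \emph{weights}. They are the modules $M(g,\varrho)$ induced from an irreducible representation $\varrho$ of the centralizer of $g$, placed in $G$-degree $g$.

The braiding $V\ot N\to N\ot V$ sends $v\ot u$ to $hu\ot v$ for $v\in V^h$. The \emph{twist} of $N$ is the $\D(G)$-linear map
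\[
\theta\colon N\to N,\qquad \theta(u)=gu\quad\text{for }u\in N^g .
\]

\section{The general framework}\label{sec:general}

\subsection{Doubles of bosonizations of exterior algebras}

Let $V$ be a $\D(G)$-module whose braiding is minus the flip, and let $\oV=V^*$ be the dual $\D(G)$-module. The support of $\oV$ consists of the inverses of the elements in the support of $V$. Therefore
\begin{equation}\label{eq:sign}
\text{every element in the support of $V$ or $\oV$ acts as $-1$ on $V$ and on $\oV$.}
\end{equation}
The Nichols algebras of $V$ and $\oV$ are $\ext V$ and $\ext\oV$. We write the action of $G$ on $V$ and $\oV$ with a dot. By \eqref{eq:sign}, the double braiding of $V$ with a $\D(G)$-module $N$ is the operator on $V\ot N$ given by
\begin{equation}\label{eq:sigma}
\sigma(v\ot u)=(hgh^{-1}\cdot v)\ot hu=(g\cdot v)\ot hu,\qquad v\in V^h,\ u\in N^g .
\end{equation}

We recall the standard description of $\D(V)=\D(\BV(V)\#\ku G)$ from \cite[Lemma 7]{PV} and \cite[(4.5) and Lemma 4.3]{V}; see also \cite[\S2.3]{FGI}. The algebra $\D(V)$ is $\Z$-graded, with $V$, $\D(G)$ and $\oV$ in degrees $-1$, $0$ and $1$. Multiplication is a bijection
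\begin{equation}\label{eq:triangular}
\ext V\ot\D(G)\ot\ext\oV\longrightarrow\D(V).
\end{equation}
For $g,h\in G$, $z\in V^h\cup\oV{}^h$, $v\in V^h$ and $\alpha\in\oV$, one has
\begin{gather}
gz=(g\cdot z)g,\qquad z\delta_g=\delta_{hg}z,\label{eq:smash}\\
\alpha v=v\,(h^{-1}\cdot\alpha)+\langle\alpha,v\rangle-\sum_{f\in G}\langle\alpha,f\cdot v\rangle\,\delta_fh.\label{eq:cross}
\end{gather}

Let $N$ be a $\D(V)$-module. By \eqref{eq:smash}, the action maps $V\ot N\to N$ and $\oV\ot N\to N$ are $\D(G)$-linear. By \eqref{eq:sign} and \eqref{eq:sigma}, relation \eqref{eq:cross} says that, for $v\in V^h$ and $u\in N^g$,
\begin{equation}\label{eq:anti}
(\alpha v+v\alpha)u=\langle\alpha,v\rangle u-\langle\alpha,g\cdot v\rangle hu
=\bigl(\langle\alpha,-\rangle\ot\id\bigr)(1-\sigma)(v\ot u).
\end{equation}

\subsection{Simple \texorpdfstring{$\D(V)$}{D(V)}-modules}

The \emph{Verma module} of a weight $\lambda$ is obtained by letting $\oV$ act as zero on $\lambda$ and inducing from $\D(G)\ext\oV$ to $\D(V)$. It has a unique simple quotient $\fL(\lambda)$, this quotient is graded, and every simple $\D(V)$-module arises in this way from exactly one weight; see \cite{HN,BT} or \cite[\S2.1]{V}. Thus $\fL=\fL(\lambda)$ satisfies
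\[
\fL=\bigoplus_{j\geq0}\fL_{-j},\qquad \fL_0=\lambda,\qquad \fL_{-j}=(\ext^jV)\lambda,\qquad \oV\lambda=0 .
\]
Its \emph{character} $\Res\fL$ is the underlying graded $\D(G)$-module.

The first lemma produces relations in $\fL$.

\begin{lemma}\label{le:relations}
The action map $\mu\colon V\ot\fL\to\fL$ vanishes on every $\xi$ with $\sigma\xi=\xi$.
\end{lemma}

\begin{proof}
For $\alpha\in\oV$, the operator $\id\ot\alpha$ on $V\ot\fL$ commutes with $\sigma$. Indeed, if $\alpha\in\oV{}^{f}$, $v\in V^h$ and $u\in\fL^g$, then \eqref{eq:sign} gives two signs that cancel:
\[
\sigma(v\ot\alpha u)=(fg\cdot v)\ot h\alpha u=(g\cdot v)\ot\alpha hu .
\]
Since $\sigma$ preserves each $V\ot\fL_{-j}$, we may take $\xi\in V\ot\fL_{-j}$. We use induction on $j$, starting from $\fL_1=0$. By \eqref{eq:anti},
\[
\alpha\,\mu(\xi)=-\mu\bigl((\id\ot\alpha)\xi\bigr),
\]
and this is zero because $(\id\ot\alpha)\xi$ is a fixed vector in $V\ot\fL_{-j+1}$. So $\oV$ kills $\mu(\xi)\in\fL_{-j-1}$. By \eqref{eq:triangular}, the submodule generated by $\mu(\xi)$ lies in negative degrees. As $\fL$ is simple, $\mu(\xi)=0$.
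\end{proof}

The second lemma gives linear independence. For vectors $v_1,\dots,v_d\in V$ and a set of indices $J=\{a_1<\dots<a_j\}$, put $v_J=v_{a_1}\cdots v_{a_j}$, with $v_\emptyset=1$.

\begin{lemma}\label{le:free}
Let $v_1,\dots,v_d\in V$ and $\alpha_1,\dots,\alpha_d\in\oV$. Suppose that $\alpha_av_b+v_b\alpha_a$ acts on $\fL$ as zero if $a\neq b$, and injectively if $a=b$. If $\sum_Jv_Ju_J=0$ with $u_J\in\lambda$, then all the $u_J$ are zero.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Write the relation as $w+v_1w'=0$, where $w$ and $w'$ are sums of the same form in $v_2,\dots,v_d$. The operator $\alpha_1$ anticommutes with these vectors and kills $\lambda$, so it kills $w$ and $w'$. Applying it to the relation gives $(\alpha_1v_1+v_1\alpha_1)w'=0$. Hence $w'=0$ and $w=0$, and the inductive hypothesis applies to both.
\end{proof}

\section{The dihedral framework}\label{sec:dihedral}

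Let $m=2n\geq12$ be a multiple of $4$, let $\omega$ be a primitive $m$-th root of unity, and let
\[
G=\dm=\langle x,y\mid x^2=y^m=(xy)^2=e\rangle .
\]
We call the elements $y^p$ \emph{rotations} and the elements $xy^p$ \emph{reflections}.

\subsection{The weights}\label{subsec:weights}

The support of a weight is a conjugacy class, so it consists either of rotations or of reflections.

A vector $u$ in a $\D(\dm)$-module $N$ has \emph{type} $(p,q)\in\Z_m^2$ if $u\in N^{y^p}$ and $yu=\omega^qu$. In that case $xu$ has type $(-p,-q)$, and $u$ and $xu$ span a submodule. Hence a weight supported on rotations is spanned by such a pair $u$, $xu$, and we say that it has type $\pm(p,q)$. The dictionary with the names in \cite[\S4.1]{GV} is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
\lambda&M(e,\chi_j)&M(e,\rho_\ell)&M(y^n,\chi_j)&M_{p,q}\\ \hline
(p,q)&
\begin{array}{c}(0,0),\ j=1,2\\ (0,n),\ j=3,4\end{array}&
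(0,\ell)&
\begin{array}{c}(n,0),\ j=1,2\\ (n,n),\ j=3,4\end{array}&
(p,q)
\end{array}
\]

The reflections $xy^p$ form two conjugacy classes of size $n$, according to the parity of $p$. The centralizer of $xy^r$ is $\langle xy^r\rangle\times\langle y^n\rangle\simeq\Z_2\times\Z_2$. So there are eight weights supported on reflections, all of dimension $n$:
\[
M_{r,s,t}=M(xy^r,\varrho),\qquad \varrho(xy^r)=(-1)^s,\quad\varrho(y^n)=(-1)^t,\qquad r,s,t\in\{0,1\}.
\]
The three indices are read modulo $2$. They record the support, the twist and the action of the central element $y^n$. Consequently:
\begin{equation}\label{eq:recognize}
\parbox{0.8\textwidth}{an $n$-dimensional $\D(\dm)$-module supported on the class of $xy^r$, on which $\theta=(-1)^s$ and $y^n=(-1)^t$, is isomorphic to $M_{r,s,t}$.}
\end{equation}

\subsection{The finite-dimensional Nichols algebras}\label{subsec:nichols}

Let $I$ be a finite ordered set indexing pairs $(i_a,k_a)$, not necessarily distinct, such that $1\leq i_a\leq n$, $0\leq k_a<m$ and
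\begin{equation}\label{eq:I}
\omega^{i_ak_b}=-1\qquad\text{for all }a,b\in I .
\end{equation}
Let $M_a$ be the $\D(\dm)$-module with basis $v_a^+,v_a^-$, where $v_a^\pm$ has type $\pm(i_a,k_a)$ and $x\cdot v_a^\pm=v_a^\mp$. For $J\subseteq I$ we set
\[
M_J=\bigoplus_{a\in J}M_a,\qquad i_J=\sum_{a\in J}i_a,\qquad k_J=\sum_{a\in J}k_a .
\]
By \eqref{eq:I} the braiding of $M_I$ is minus the flip, so Section \ref{sec:general} applies to it. Conversely, every $\D(\dm)$-module with finite-dimensional Nichols algebra is isomorphic to some $M_I$ \cite[Theorem A]{FG}. This last fact only explains the scope of the theorem and is not used in its proof.

\section{Characters of the simple modules}\label{sec:characters}

Let $V=M_I$, and let $\{\alpha_a^\pm\}$ be the basis of $\oV$ dual to $\{v_a^\pm\}$. We write $\fL^I(\lambda)$ for the simple $\D(M_I)$-module with highest-weight $\lambda$.

\begin{definition}
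For a weight $\lambda$ supported on rotations, of type $\pm(p,q)$, put
\[
\Ir=\{a\in I\mid\omega^{i_aq+pk_a}=1\},\qquad \Ip=I\setminus\Ir .
\]
Let $\cP_\lambda$ be the subalgebra of $\D(M_I)$ generated by $M_{\Ir}$, $\D(\dm)$ and $\oV$.
\end{definition}

By the dictionary in \S\ref{subsec:weights}, these are the subsets defined in \cite[Table 1 and Definition 5.1]{GV}. The subalgebra $\cP_\lambda$ is generated by $\D(M_{\Ir})$ and $\overline{M_{\Ip}}$, so the induced module in part (a) below is the one denoted $\fM^{\Ip}_{\Ir}(\fL^{\Ir}(\lambda))$ there.

\begin{theorem}[Garc\'ia--Vay]\label{thm:main}
Let $I$ be as in \S\ref{subsec:nichols} and let $\lambda$ be a weight.
\begin{enumerate}
\item[(a)] If $\lambda$ is supported on rotations, then $\fL^{\Ir}(\lambda)=\lambda$, that is, $\lambda$ is rigid over $\D(M_{\Ir})$. Moreover,
\[
\fL^I(\lambda)\simeq\D(M_I)\ot_{\cP_\lambda}\lambda
\]
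as $\D(M_I)$-modules, where $M_{\Ir}$ and $\oV$ act as zero on $\lambda$. The character is $\Res\fL^I(\lambda)\simeq\ext M_{\Ip}\ot\lambda$, and $\dim\fL^I(\lambda)=4^{|\Ip|}\dim\lambda$.

\smallskip

\item[(b)] If $\lambda=M_{r,s,t}$, then
\[
\Res\fL^I(\lambda)\simeq\bigoplus_{J\subseteq I}M_{r+i_J,\,s,\,t+k_J}\bigl[-|J|\bigr],
\]
and $\dim\fL^I(\lambda)=2^{|I|}n$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:index}
In \cite[Theorem 5.2(b)]{GV} the middle index is written $s+\ell_J+\epsilon_J$. Here $\ell_J$ is the sum of the $k_a$ over those $a\in J$ with $i_a=n$, and $\epsilon_J$ is $1$ if $\ell_J\neq0$ and $0$ otherwise. That paper uses the same letter for an integer and its residue class. If $\ell_J$ is read in $\Z_2$, then $\ell_J+\epsilon_J=0$ and the formula is exactly (b).

This reading is necessary. If $\ell_J\neq0$ were tested in $\Z$, then for $I$ consisting of two pairs $(n,\ell)$, $(n,\ell')$, with $\ell$ and $\ell'$ odd, the formula would put $M_{r,s+1,t}$ in degree $-2$. By (b), the weight in that degree is $M_{r,s,t}$.
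\end{remark}

The Verma module has dimension $4^{|I|}\dim\lambda$, so comparing dimensions gives the following.

\begin{cor}
Assume $I\neq\emptyset$. Then $\fL^I(\lambda)=\lambda$ if and only if $\lambda$ is supported on rotations and $I=\Ir$. The Verma module of $\lambda$ is simple if and only if $\lambda$ is supported on rotations and $I=\Ip$. \qed
\end{cor}

We now prove the theorem, writing $\fL=\fL^I(\lambda)$.

\subsection{The rotation case}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(a)}]
Let $\lambda$ have type $\pm(p,q)$ and put $c_a=\omega^{i_aq+pk_a}$. If $u\in\fL$ has type $(p',q')$, then \eqref{eq:sigma} gives
\[
\sigma(v_a^\pm\ot u)=\omega^{\pm(i_aq'+p'k_a)}\,v_a^\pm\ot u .
\]
Applying $v_b^\pm$ to $u$ adds $\pm(i_b,k_b)$ to its type. This leaves the scalar unchanged, since $\omega^{i_ak_b+i_bk_a}=1$ by \eqref{eq:I}. As $\fL=(\ext V)\lambda$, it follows that $\fL$ has a basis of vectors $u$ for which every $v_a^\pm\ot u$ is an eigenvector of $\sigma$, with eigenvalue $c_a$ or $c_a^{-1}$.

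For $a\in\Ir$ these eigenvalues are $1$, so $M_a\fL=0$ by Lemma \ref{le:relations}. Hence the action map
\[
\ext M_{\Ip}\ot\lambda\longrightarrow\fL ,
\]
which is graded and $\D(\dm)$-linear, is surjective. For $a\in\Ip$ the eigenvalues differ from $1$. By \eqref{eq:anti}, the vectors $v_a^\pm$ with $a\in\Ip$ and their duals $\alpha_a^\pm$ then satisfy the hypothesis of Lemma \ref{le:free}, so the map is also injective. This gives the character and the dimension. Taking $\Ir$ in place of $I$, it also gives $\fL^{\Ir}(\lambda)=\lambda$.

Finally, $M_{\Ir}$ and $\oV$ kill $\lambda\subseteq\fL$, so $\lambda$ is a $\cP_\lambda$-submodule and there is a surjection $\D(M_I)\ot_{\cP_\lambda}\lambda\to\fL$. By \eqref{eq:triangular} we have $\D(M_I)=(\ext M_{\Ip})\cP_\lambda$. The induced module therefore has dimension at most $4^{|\Ip|}\dim\lambda=\dim\fL$, and the surjection is an isomorphism.
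\end{proof}

\subsection{The reflection case}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(b)}]
Since $V$ is supported on rotations, all of $\fL$ is supported on reflections. Let $h$ be in the support of $V$, let $g$ be a reflection, and take $v\in V^h$ and $u\in\fL^g$. Then $g\cdot v\in V^{h^{-1}}$, and the $G$-degree $hgh^{-1}$ of $hu$ acts on $V$ as $g$ does. So
\[
\sigma^2(v\ot u)=\sigma\bigl((g\cdot v)\ot hu\bigr)=(g^2\cdot v)\ot h^{-1}hu=v\ot u .
\]
Thus $(1+\sigma)(v\ot u)$ is fixed by $\sigma$, and Lemma \ref{le:relations} gives
\begin{equation}\label{eq:reflection}
vu=-(g\cdot v)\,hu,\qquad v\in V^h,\ u\in\fL^g .
\end{equation}

Every reflection interchanges the lines $\ku v_a^+$ and $\ku v_a^-$. If $N\subseteq\fL$ is a $\D(\dm)$-submodule, \eqref{eq:reflection} therefore gives $v_a^-N\subseteq v_a^+N$, so that $v_a^+N=M_aN$ is again a $\D(\dm)$-submodule. Hence the spaces $v_J^+\lambda\subseteq\fL_{-|J|}$, for $J\subseteq I$, are $\D(\dm)$-submodules. Their sum contains $\lambda$ and is stable under $V$, so it is $\fL$. Moreover $\langle\alpha_a^+,g\cdot v_b^+\rangle=0$ for every reflection $g$. By \eqref{eq:anti}, $\alpha_a^+v_b^++v_b^+\alpha_a^+$ acts on $\fL$ as the identity if $a=b$ and as zero otherwise. Lemma \ref{le:free} now yields
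\[
\fL=\bigoplus_{J\subseteq I}v_J^+\lambda,\qquad\dim v_J^+\lambda=n .
\]

It remains to identify the summands. By \eqref{eq:smash}, $v_J^+\lambda$ is supported on the class of $xy^{r+i_J}$, and $y^n$ acts on it as $(-1)^{t+k_J}$. For the twist, take $v\in V^h$ and $u\in\fL^g$, and apply \eqref{eq:reflection} to $gu\in\fL^g$:
\[
\theta(vu)=hg\,vu=(hg\cdot v)\,hgu=-(g\cdot v)\,h(gu)=v\,(gu)=v\,\theta(u).
\]
So $\theta$ commutes with $V$. It equals $(-1)^s$ on $\lambda$, hence on all of $\fL$. By \eqref{eq:recognize}, $v_J^+\lambda\simeq M_{r+i_J,\,s,\,t+k_J}$.
\end{proof}

\end{document}
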